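\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Surgery presentations of contact $3$-manifolds]
{A short proof of the surgery presentation theorem for contact $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and Geiges showed that contact $(\pm1)$-surgeries on Legendrian links
in the standard $3$-sphere produce all closed, connected contact
$3$-manifolds. The known proofs rest either on Eliashberg's classification
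of overtwisted contact structures or on Giroux's existence theorem for
supporting open books.

We give a proof that quotes neither result and needs no convex surface
theory. An open book is obtained in one step, as the argument of a random
sum of Gaussians in Darboux charts; the Lov\'asz local lemma shows that a
suitable sum exists. The surgery link is then found from Gray stability,
Dehn twists and explicit formulae.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Throughout, $(Y,\xi)$ is a closed, connected $3$-manifold with a cooriented
contact structure $\xi=\ker\alpha$, oriented by $\alpha\wedge d\alpha$.
We write $\xi_{st}=\ker\alpha_{st}$ for the field of complex lines tangent
to $S^3\subset\C^2$, where $\alpha_{st}=\im(\bar z_1\,dz_1+\bar z_2\,dz_2)$,
and we set $S^1=\R/2\pi\Z$.

Near a Legendrian knot $K$ there are coordinates
$(s,t,z)\in\R\times S^1\times\R$ in which
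\begin{equation}
\label{model}
\xi=\ker(dz+s\,dt),\qquad K=\{s=z=0\}.
\end{equation}
On the boundary of $\nu K=\{s^2+z^2\le a^2\}$ we have the meridian
$\mu=\{t=0\}$ and the contact longitude $\ell$, a circle in the
$t$-direction. \emph{Contact $(\pm1)$-surgery} replaces $\nu K$ by a solid
torus with meridian $\pm\mu+\ell$, carrying a tight contact structure that
extends the one outside. The result does not depend on the choice of this
extension, see \cite{DG}, \cite{Ho}. The model \eqref{model} is tight on all
of $\R\times S^1\times\R$, being covered by the standard $\R^3$ \cite{Be}.

Our subject is the following theorem of Ding and Geiges, which is
Theorem~1.2 in the paper \cite{DGS} of Ding, Geiges and Stipsicz.

\begin{theorem}[\cite{DG}]
\label{main}
For each closed, connected contact $3$-manifold $(Y,\xi)$ there is a
Legendrian link in $(S^3,\xi_{st})$, with components labelled $+1$ or $-1$,
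such that contact surgery with these coefficients gives a manifold
contactomorphic to $(Y,\xi)$.
\end{theorem}

The arguments in \cite{DG} and \cite{DGS} depend on the classification of
overtwisted contact structures \cite{El}, either directly or through the
cobordism theorem of Etnyre and Honda \cite{EH}. A second route, written
out by Avdek \cite{Av} (see also \cite{St}), imitates Lickorish: take an open
book supporting $\xi$ and factor its monodromy into Dehn twists. There the
difficulty lies in Giroux's theorem \cite{Gi} that such an open book exists.
That theorem is proved by convex surface theory and contact cell
decompositions, cf.~\cite{Et}, or, following Giroux and Mohsen, by
Donaldson's quantitative transversality theory \cite{Do}.

We take the second route and show that its difficult step has a short,
elementary proof. It is convenient to express everything by one inequality.
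For $1$-forms $\alpha,\sigma$ and a smooth function $f=u+iv\colon Y\to\C$ put
\[
\langle\alpha,\sigma\rangle=\alpha\wedge d\sigma+\sigma\wedge d\alpha,
\qquad \sigma_f=u\,dv-v\,du .
\]

\begin{definition}
The function $f$ is \emph{adapted} to a $1$-form $\alpha$ if
$\langle\alpha,\sigma_f\rangle>0$ everywhere. It \emph{supports} $\xi$ if it
is adapted to some contact form defining~$\xi$.
\end{definition}

\begin{theorem}
\label{exist}
Every contact form on a closed $3$-manifold has an adapted function.
\end{theorem}

This version of Giroux's theorem is proved in Section~\ref{random}. The
argument of a supporting function is an open book fibration, so that $f$ has
a \emph{page}, which is a connected open surface, and a compactly supported
\emph{monodromy}; see Section~\ref{books}. The remaining facts that we need
are familiar from the theory of open books. We prove them directly, part (a)
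in Section~\ref{books} and parts (b) and (c) in Section~\ref{surgery}.

\begin{proposition}
\label{facts}
\begin{itemize}
\item[(a)] Two contact manifolds supported by functions with the same page
and isotopic monodromies are contactomorphic.
\item[(b)] For all $g\ge0$ and $b\ge1$, the structure $\xi_{st}$ is
supported by a function whose page has genus $g$ and $b$ ends.
\item[(c)] Suppose that $(Y,\xi)$ is supported by a function with page $P$,
and let $\phi'$ be any compactly supported diffeomorphism of $P$. Then
contact $(\pm1)$-surgery on some Legendrian link in $(Y,\xi)$ gives a contact
manifold supported by a function with page $P$ and monodromy isotopic
to~$\phi'$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{exist}, some function supports $\xi$. Let $P$ be its page and
$\phi'$ its monodromy. By (b), $P$ is also a page for $(S^3,\xi_{st})$. By
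(c), contact $(\pm1)$-surgery on a Legendrian link in $(S^3,\xi_{st})$ changes
the monodromy to $\phi'$. By (a), the surgered manifold is $(Y,\xi)$.
\end{proof}

Apart from the facts recalled in the definition of contact surgery, the only
contact geometry we quote are the theorems of Darboux and Gray. From topology
we use the Dehn--Lickorish theorem, the chain relation, and the genus of the
$(2,2g+1)$-torus knot. We do not discuss the refinement in \cite{DGS} that a
single coefficient $+1$ suffices, nor the explicit diagrams given there.

\subsection*{Sources of the argument}
Gaussian peak functions are due to Donaldson \cite{Do}. They were brought to
contact manifolds by Ibort, Mart\'{\i}nez-Torres and Presas \cite{IMP}, and
used to construct open books by Giroux and Mohsen \cite{Gi}. The idea of
keeping a $1$-jet away from zero by affine perturbations and a volume count
is Auroux's \cite{Au}, and random almost holomorphic sections were studied by
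Shiffman and Zelditch \cite{SZ}. What appears to be new is the use of the
local lemma \cite{EL}. It replaces both the quantitative Sard theorem and the
iterated perturbation scheme of that theory, and it allows very crude
estimates.

The pairing $\langle\alpha,\sigma\rangle$ is taken from Eliashberg and
Thurston \cite{ET}; for the description of open books by complex functions
compare \cite{Gi2}. Parts (a) and (c) of Proposition~\ref{facts} follow
arguments of Giroux \cite{Gi} and Thurston--Winkelnkemper \cite{TW}, and the
known relation between surgery and Dehn twists \cite[Theorem~5.7]{Et},
\cite[Proposition~3]{Ge}. The proof of (b) is an explicit form of a positive
stabilisation.

\section{Adapted functions and open books}
\label{books}

\subsection*{Three formulae}
For a positive function $h$ we have $\sigma_{hf}=h^2\sigma_f$ and
$\langle h\alpha,h\sigma\rangle=h^2\langle\alpha,\sigma\rangle$. Thus $f$ is
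adapted to $\alpha$ if and only if $hf$ is adapted to $h^2\alpha$. In
particular, $f$ and $hf$ support the same contact structures. Write
$f=re^{i\theta}$ and $B=f^{-1}(0)$. Since $\sigma_f=r^2d\theta$ and
$d\sigma_f=2\,du\wedge dv$, we obtain
\begin{equation}
\label{polar}
\langle\alpha,\sigma_f\rangle=
\begin{cases}
r^4\,d\theta\wedge d(\alpha/r^2)&\text{on } Y-B,\\
2\,\alpha\wedge du\wedge dv&\text{along } B.
\end{cases}
\end{equation}

Next, $\sigma_f\wedge d\sigma_f=0$. Hence adding $k\sigma_f$ to $\alpha$, with
$k$ a constant, does not change $\langle\alpha,\sigma_f\rangle$, and
\begin{equation}
\label{linear}
(\alpha+k\sigma_f)\wedge d(\alpha+k\sigma_f)
=\alpha\wedge d\alpha+k\langle\alpha,\sigma_f\rangle .
\end{equation}

Finally, let $\alpha$ be a contact form with Reeb field $R$. Let $e_1,e_2$ be
a local frame of $\ker\alpha$ with $d\alpha(e_1,e_2)=1$, and put
$Z=(e_1-ie_2)/\sqrt2$ and $\bar Z=(e_1+ie_2)/\sqrt2$. Then
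$d\sigma_f(e_1,e_2)=2\im(\overline{e_1f}\cdot e_2f)=|Zf|^2-|\bar Zf|^2$, and
evaluation on $(R,e_1,e_2)$ gives
\begin{equation}
\label{frame}
\langle\alpha,\sigma_f\rangle
=\bigl(\im(\bar f\,Rf)+|Zf|^2-|\bar Zf|^2\bigr)\,\alpha\wedge d\alpha .
\end{equation}

\subsection*{Page and monodromy}
Let $f$ support $\xi$. By \eqref{polar}, zero is a regular value of $f$, so
$B$ is a link, and $\theta\colon Y-B\to S^1$ is a submersion. The link is not
empty, for otherwise $d\theta\wedge d(\alpha/r^2)$ would be an exact volume
form on $Y$. Near each component of $B$ choose an $S^1$-valued function $t$
such that $(t,u,v)$ are positive coordinates.

Choose a vector field $W$ on $Y-B$ with $d\theta(W)=1$ that equals
$\partial_\theta$ near $B$ in the coordinates $(t,r,\theta)$. Its flow shows
that $\theta$ is a fibration. The \emph{page} is $P=\theta^{-1}(0)$,
cooriented by $d\theta$, and the \emph{monodromy} $\phi\colon P\to P$ is the
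time-$2\pi$ map of $W$. The page is connected, because $Y-B$ is connected and
$\theta$ has degree one on a meridian of $B$.

Isotopies of the monodromy are understood to be compactly supported.
Identifications of pages are understood to preserve the orientation and, near
the ends, the coordinates $(t,r)$. Any two pages of the same genus and with
the same number of ends can be so identified.

\begin{lemma}
\label{unique}
Two positive contact structures on $Y$ supported by the same function $f$ are
isotopic.
\end{lemma}

\begin{proof}
Let $f$ be adapted to the contact forms $\alpha_0$ and $\alpha_1$. By
\eqref{linear}, the forms $\alpha_j+k\sigma_f$ are contact for all $k\ge0$.
For large $k$, so are all forms on the segment from $\alpha_0+k\sigma_f$ to
$\alpha_1+k\sigma_f$. Now apply Gray stability.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{facts}(a)]
Call the two functions $f\colon Y\to\C$ and $f'\colon Y'\to\C$. The isotopy of
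monodromies gives an orientation-preserving diffeomorphism of mapping tori
$Y-B\to Y'-B'$ that preserves $\theta$ and is the identity in the coordinates
$(t,r,\theta)$ near $B$. It extends to a diffeomorphism $Y\to Y'$, which pulls
$f'$ back to $hf$ with $h$ smooth and positive. So Lemma~\ref{unique} applies.
\end{proof}

\section{Construction of adapted functions}
\label{random}

In this section we prove Theorem~\ref{exist}. In view of \eqref{frame}, we
look for a function with $Rf\approx if/\eps^2$ and $\bar Zf\approx0$, where
$\eps$ is small, such that $f$ and $Zf$ are nowhere small at the same time.

\subsection*{Sums of Gaussians}
Fix the contact form $\alpha$ and a Riemannian metric on $Y$ whose area form
on $\xi$ is $d\alpha$. We take $Z$ from a fixed finite collection of positive
orthonormal frames of $\xi$, defined on compact sets whose interiors cover
$Y$. The quantities $|Zf|$ and $|\bar Zf|$ do not depend on the frame.

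Every $p\in Y$ is the centre of a chart $(w=x+iy,z)$ in which
\[
\alpha=dz+\tfrac12(x\,dy-y\,dx)
\]
and $\partial_x,\partial_y$ are orthonormal at $p$. These charts can be chosen
of uniform size, with uniform bounds on their derivatives and on those of
their inverses. Indeed, start from finitely many Darboux charts, move
$p=(w_0,z_0)$ to the origin by the $\alpha$-preserving map
\[
(w,z)\longmapsto\bigl(w-w_0,\;z-z_0+\tfrac12(x_0y-y_0x)\bigr),
\]
and apply to $(x,y)$ an element from a bounded subset of
$\mathrm{SL}_2(\R)$. In particular, $\rho=(|w|^2+z^2)^{1/2}$ is uniformly
comparable to the distance from~$p$.

Let $\eps>0$ be small and $L=\log(1/\eps)$. Fix a smooth function $\chi$ equal
to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For complex numbers $a_p,b_p$ of
modulus at most $1$ define, in the chart at $p$,
\[
G_p=\exp\Bigl(\frac{iz-\rho^2/4}{\eps^2}\Bigr),\qquad
F_p=\chi\Bigl(\frac{\rho}{\eps L}\Bigr)
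\Bigl(a_p+b_p\frac{w}{\eps}\Bigr)G_p ,
\]
and extend $F_p$ by zero. Choose a maximal $\eps$-separated set
$\Lambda\subset Y$ and put
\[
f=\sum_{p\in\Lambda}F_p .
\]

Powers of $L$ will be harmless, so we write $X\lesssim X'$ if
$|X|\le CL^NX'$ with constants $C,N$ independent of $\eps$, of the points
involved, and of the coefficients $a_p,b_p$. Set $\nabla=d-i\alpha/\eps^2$.

\begin{lemma}
\label{estimates}
We have $\nabla f\lesssim\eps^{-1}$, $\nabla(Zf)\lesssim\eps^{-2}$ and
$\bar Zf\lesssim1$.
\end{lemma}

\begin{proof}
Each point lies in the support of $O(L^3)$ summands, so it is enough to treat
a single one. Write it as $F=AG$ with $G=G_p$. Since
$\bar w\,dw=x\,dx+y\,dy+i(x\,dy-y\,dx)$, we find
\begin{equation}
\label{nabla}
\nabla(AG)=(dA+A\gamma)\,G,\qquad
\gamma=-\frac{\bar w\,dw+z\,dz}{2\eps^2}.
\end{equation}
On the support of $F$ we have $\rho\lesssim\eps$ and $|G|\le1$. There the
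derivatives of $A$ of order $j=0,1,2$ are $\lesssim\eps^{-j}$, and those of
$\gamma$ of order $j=0,1$ are $\lesssim\eps^{-1-j}$. This gives the first
estimate. As $\alpha(Z)=0$, we have $ZF=A_1G$ with $A_1=ZA+A\gamma(Z)$. Here
$A_1\lesssim\eps^{-1}$ and $dA_1\lesssim\eps^{-2}$, so \eqref{nabla} with
$A_1$ in place of $A$ gives the second estimate.

Likewise, $\bar ZF=(\bar ZA+A\gamma(\bar Z))G$. The functions $\bar Zw$ and
$\bar Zz$ vanish at $p$, so they are $\lesssim\eps$ on the support. Hence
$\gamma(\bar Z)\lesssim1$ and $\bar Z(w/\eps)\lesssim1$. The remaining term,
in which $\chi$ is differentiated, is supported where $\rho\ge\eps L$. It is
therefore $\lesssim\eps^{-1}e^{-L^2/4}$, which is at most $1$ for $L\ge4$.
\end{proof}

\subsection*{The choice of coefficients}
We recall the local lemma of Erd\H{o}s and Lov\'asz, together with its
standard proof.

\begin{lemma}[\cite{EL}]
\label{LLL}
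Consider finitely many events, each of probability at most $p_0$. Suppose
that each of them is independent of the $\sigma$-algebra generated by the
others, once at most $D$ of these have been discarded, where $D\ge1$. If
$4p_0D\le1$, then with positive probability none of the events occurs.
\end{lemma}

\begin{proof}
For a set $S$ of these events, let $N_S$ be the event that no member of $S$
occurs. We show by induction on $|S|$ that $\Prob(N_S)>0$ and
$\Prob(A\mid N_S)\le2p_0$ for each of our events $A\notin S$. The first claim
follows from the inductive hypothesis, since $2p_0<1$. For the second, remove
from $S$ the events discarded for $A$, and call the rest $S'$. Then
\[
\Prob(A\mid N_S)\le\frac{\Prob(A\mid N_{S'})}{\Prob(N_S\mid N_{S'})}
\le\frac{p_0}{1-2p_0D}\le2p_0,
\]
where the inductive hypothesis has been applied to the events in $S-S'$, if
there are any.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
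Put $\eta=\eps^{7/8}$ and
\[
J=(f,\eps Zf)\in\C^2,\qquad E=|J|.
\]
The function $E$ is defined on all of $Y$. Since $Rf=if/\eps^2+\nabla_Rf$,
formula \eqref{frame} reads
\[
\eps^2\langle\alpha,\sigma_f\rangle
=\bigl(E^2+\eps^2\im(\bar f\,\nabla_Rf)-\eps^2|\bar Zf|^2\bigr)\,
\alpha\wedge d\alpha .
\]
By Lemma~\ref{estimates}, the second term in the bracket is $\lesssim\eps E$
and the third is $\lesssim\eps^2$. So for small $\eps$ the function $f$ is
adapted to $\alpha$ provided that $E\ge\eta/2$ everywhere.

Because $\alpha$ is real, $d(E^2)=2\operatorname{Re}(\bar J\cdot\nabla J)$.
Hence, by Lemma~\ref{estimates} again, $E$ has Lipschitz constant
$\lesssim\eps^{-1}$. Over a distance $\eps^2$ it thus varies by
$\lesssim\eps$, which is less than $\eta/2$ for small $\eps$. It is therefore
enough to achieve $E(q)>\eta$ for all $q$ in a maximal $\eps^2$-separated set
$\Lambda'\subset Y$.

Choose all $a_p,b_p$ independently and uniformly from the unit disc. For
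$q\in\Lambda'$ let $A_q$ be the event $E(q)\le\eta$. To bound its
probability, take $p\in\Lambda$ within distance $\eps$ of $q$, and fix all
coefficients except $a_p,b_p$. The cut-off in $F_p$ equals $1$ near $q$. So
$J(q)$ is a complex affine function of $(a_p,b_p)$, whose linear part has
determinant
\[
\det\begin{pmatrix}
G_p& wG_p/\eps\\
\eps ZG_p& w\,ZG_p+G_p\,Zw
\end{pmatrix}=G_p^2\,Zw .
\]
At $q$ this is bounded away from zero, uniformly in $\eps$, since
$\rho(q)=O(\eps)$ and $|Zw|=\sqrt2$ at $p$. The ball of radius $\eta$ in
$\C^2$ has volume $O(\eta^4)$, and so
\[
\Prob(A_q)\lesssim\eta^4=\eps^{7/2}.
\]

The event $A_q$ involves only the coefficients at points within distance
$C\eps L$ of $q$, for some constant $C$. It is thus independent of the family
of all $A_{q'}$ with $q'$ at distance more than $2C\eps L$ from $q$. As $Y$
has dimension three, the number of the other points $q'\in\Lambda'$ is
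\[
\lesssim(\eps/\eps^2)^3=\eps^{-3}.
\]
So we may take $p_0D\lesssim\eps^{1/2}$ in Lemma~\ref{LLL}. For small $\eps$
that lemma provides coefficients for which no $A_q$ occurs.
\end{proof}

\section{Surgery presentations from open books}
\label{surgery}

It remains to prove parts (b) and (c) of Proposition~\ref{facts}. Both are
local computations once the contact form is in the normal form of Thurston
and Winkelnkemper.

\subsection*{A normal form}
Let $f$ support $\xi$. Let $c_1,\dots,c_n$, $n\ge0$, be simple closed curves
on distinct fibres of $\theta$, each homologically non-trivial in its fibre.
Near $c_j$ choose positive coordinates $(s,t)\in\R\times S^1$ on the fibre,
with $c_j=\{s=0\}$, and extend them to nearby fibres by the flow of $W$.
Near $B$ put $s=r^{-2}$; then $(s,t)$ are positive coordinates on the fibres
there as well.

\begin{lemma}
\label{normal}
After an isotopy of $\xi$, there is a contact form $\alpha$ for $\xi$ to which
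$f$ is adapted, such that $\beta=\alpha/r^2$ satisfies
\[
\beta=k\,d\theta+s\,dt
\]
near $B$ and near each $c_j$, with a constant $k>0$.
\end{lemma}

\begin{proof}
On any fibre $P$ we first find a $1$-form $\lambda$ with $d\lambda>0$ that
equals $s\,dt$ near the ends and near the curve $c_j$ in $P$, if there is
one. Start with any $\lambda_0$ of the prescribed form in these places. Remove
from $P$ the ends $\{s>1/\delta\}$ and the annulus $\{|s|<\delta\}$ around
$c_j$, with $\delta$ small, and let $Q$ be a component of what is left. Since
$c_j$ bounds no compact subsurface, $Q$ is adjacent to an end. Hence
\[
\int_Qd\lambda_0=\int_{\partial Q}\lambda_0\ge2\pi/\delta-4\pi\delta>0 .
\]
So there is a positive area form $\omega$ on $Q$ that agrees with $d\lambda_0$
near $\partial Q$ and has the same integral. Then $\omega-d\lambda_0$ has a
primitive supported in the interior of $Q$. Adding these primitives to
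$\lambda_0$ gives~$\lambda$.

Pull $\lambda$ back to the neighbouring fibres by the projection along $W$.
Patch finitely many such forms by a partition of unity depending on $\theta$
only, using just the form made for $c_j$ near the fibre of $c_j$. The result
$\beta_0$ satisfies $d\theta\wedge d\beta_0>0$, and it equals $s\,dt$ near $B$
and near the $c_j$. The form $r^2\beta_0$ equals $dt$ near $B$, so it is
smooth on $Y$, and $f$ is adapted to it by \eqref{polar}. By \eqref{linear},
$\alpha=r^2\beta_0+k\sigma_f$ is a positive contact form for large $k$, and
$f$ is adapted to it, too. Its kernel is isotopic to $\xi$ by
Lemma~\ref{unique}.
\end{proof}

\subsection*{Open books on $S^3$}

\begin{proof}[Proof of Proposition~\ref{facts}(b)]
For $b=1$ take $f=z_1^2+z_2^{2g+1}$. Let $R$ generate the circle action on
$\C^2$ with weights $(2g+1,2)$. The form $\alpha=\alpha_{st}/\alpha_{st}(R)$
is invariant and has $\alpha(R)=1$, so $R$ is its Reeb field. We have
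$Rf=(4g+2)if$, and $\bar Zf=0$ in a frame with $e_2=ie_1$. The bracket in
\eqref{frame} is therefore $(4g+2)|f|^2+|Zf|^2$. At a zero of $f$ on $S^3$,
the non-zero complex linear form $df$ on $\C^2=\xi_{st}\oplus\C R$ vanishes
on $R$, so $Zf\ne0$. Thus $f$ supports $\xi_{st}$. Its page is the Milnor
fibre of the $(2,2g+1)$-torus knot, which has genus $g$ and one end
\cite{Mi}.

We now show how to add an end to the page of any supporting function $f$. By
Lemma~\ref{normal} we may assume that $\beta=k\,d\theta+s\,dt$ on a punctured
neighbourhood $A\times S^1$ of one component of $B$. Here
$A=\{(s,t):s\ge s_0\}$ is a half-cylinder and $\theta$ is the coordinate on
the second factor. Take $s_1>s_0$ and polar coordinates
$(s-s_1)+it=\varrho e^{i\psi}$ on a disc $\Delta\subset\operatorname{int}A$
around $(s_1,0)$, so small that $s\varrho<k$ on $\Delta$. Choose a smooth
function $\zeta\colon A\to\C$ with these properties:
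\begin{itemize}
\item on $\Delta$ we have $\zeta=m(\varrho)e^{i\psi}$, where $m'\ge0$,
$m=\varrho$ near the centre, and $m=1$ near $\partial\Delta$;
\item outside $\Delta$ we have $|\zeta|=1$, with $\zeta=1$ near $\partial A$
and $\zeta=e^{it}$ for large $s$.
\end{itemize}
This is possible because the winding numbers match. Put $f'=\zeta f$ on our
neighbourhood and $f'=f$ elsewhere. Near the chosen component of $B$ we have
$f'=e^{it}f$. So $f'$ is smooth, and $du\wedge dv$ is unchanged along $B$.

To see that $f'$ is adapted to $\alpha=r^2\beta$, it remains to check that
$\zeta e^{i\theta}$ is adapted to $\beta$ on $A\times S^1$. Writing
$\zeta=me^{i\psi}$ on all of $A$, we compute
\[
\bigl\langle\beta,\,m^2(d\theta+d\psi)\bigr\rangle
=d\theta\wedge\bigl(m^2\,ds\wedge dt+d(m^2)\wedge(k\,d\psi-s\,dt)\bigr).
\]
Outside $\Delta$ this is the positive form $d\theta\wedge ds\wedge dt$. Over
$\Delta$ it is that form multiplied by
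\[
m^2+\frac{2mm'}{\varrho}\,(k-s\varrho\cos\psi),
\]
which is positive, with value $2k$ at the centre.

Inside $A\times S^1$ the old page is $A\times\{0\}$, and the new page is the
graph $\theta=-\psi$ over $A-\{(s_1,0)\}$. Outside, the two pages agree. So
the page has kept its genus and gained one end, and (b) follows by induction
on~$b$.
\end{proof}

\subsection*{Changing the monodromy}
By the Dehn--Lickorish theorem, every compactly supported diffeomorphism of a
page is isotopic to a product of right- and left-handed Dehn twists
\cite[Chapter~4]{FM}. Homologically non-trivial curves suffice. Indeed, if a
curve bounds a compact subsurface of genus $g$, the twist along it is trivial
for $g=0$. For $g\ge1$ the chain relation \cite[Proposition~4.12]{FM} writes
it as a product of twists along $2g$ non-separating curves.

\begin{proof}[Proof of Proposition~\ref{facts}(c)]
Let $f$ be the given function and $\phi$ its monodromy. Write
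$\phi^{-1}\phi'$, up to isotopy, as $\tau_n\cdots\tau_1$, where $\tau_j$ is a
right- or left-handed twist along a homologically non-trivial curve $c_j$.
Identify $Y-B$, cut open along $P$, with $P\times[0,2\pi]$ by the flow of $W$.
Place $c_j$ at the level $\theta_j$, where
$0<\theta_1<\dots<\theta_n<2\pi$. After multiplying $f$ by a positive function
equal to $1$ near $B$, we may assume that $r=1$ near these curves.

Apply Lemma~\ref{normal}. With $z=k(\theta-\theta_j)$ we have
$\beta=dz+s\,dt$ near $c_j$. So the $c_j$ form a Legendrian link, with
disjoint standard neighbourhoods $N_j=\{s^2+z^2\le a^2\}$ on which $r=1$.
Represent $\tau_j$ by
\[
\tau_j(s,t)=(s,t-h(s)),
\]
where $h=h_j$ is monotone with even derivative, $h=0$ for $s\le-\delta$, and
$h=\pm2\pi$ for $s\ge\delta$. The number $\delta<a/2$ will be fixed below.
Cut $Y$ along the fibres $\theta=\theta_j$, and glue the point $x$ on the
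lower side to $\tau_j(x)$ on the upper side. This gives a manifold $Y'$, to
which $f$ descends as a function $f'$ with page $P$ and monodromy
$\phi\tau_n\cdots\tau_1$. Only the interiors of the $N_j$ have been altered.

Consider one of them, $N=N_j$. It has been replaced by a solid torus $N'$ with
coordinates $(s,t',z)$, where
\[
t'=t\ \text{ on the lower half},\qquad t'=t+h(s)\ \text{ on the upper half}.
\]
The new meridian $\{t'=0\}$ on $\partial N$ runs once along $\mu$ and once,
forwards or backwards, along $\ell$. So the surgery coefficient is $\pm1$.

To extend the contact structure over $N'$, set
\[
H(s)=\int_{-\infty}^s x\,h'(x)\,dx .
\]
The integrand is odd, so $H$ is supported in $[-\delta,\delta]$. Moreover,
$|H|\le2\pi\delta$. Fix a smooth function $\kappa(z)$ equal to $0$ for
$z\le0$ and to $1$ for $z\ge a/2$, and define on $N'$
\[
z'=z-\kappa(z)H(s),\qquad \beta'=dz'+s\,dt' .
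\]
Then $\beta'=\beta$ where $z<0$, where $|s|>\delta$, and, since $dH=s\,dh$,
where $z>a/2$. These regions cover a neighbourhood of $\partial N'$, so
$\beta'$ fits with $\beta$ outside. For small $\delta$ we have
$\partial z'/\partial z=1-\kappa'H>0$. Then $(s,t',z')$ embeds
$(N',\ker\beta')$ in the model \eqref{model}, so $\ker\beta'$ is a tight
contact structure on $N'$. Thus we have performed a contact $(\pm1)$-surgery
along~$c_j$.

Finally, $d\theta\wedge d\beta'=d\theta\wedge ds\wedge dt'>0$ on $N'$. By
\eqref{polar}, the function $f'$ supports the surgered contact structure.
\end{proof}

\end{document}
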